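# Total positivity of Hankel matrices from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fallat, Johnson and Sokal proved that, for Hankel matrices, total nonnegativity and total positivity of order $r$ can be tested on contiguous minors. They deduced that both properties are preserved by sums, Hadamard products, and Hadamard powers with exponent $t\ge r-2$. We give a short direct proof. Every $k\times k$ minor of a Hankel matrix is the value of a quadratic form at one fixed vector. The matrix of this form is a positive combination of Kronecker products of contiguous $k\times k$ submatrices. This identity replaces both Fekete's theorem and the perturbation argument, and it treats the strict and non-strict cases together.

## 1. The theorem and what is new

A real matrix is $\mathrm{TN}_r$ (resp. $\mathrm{TP}_r$) if all its minors of size at most $r$ are nonnegative (resp. positive). We write $A\circ B$ and $A^{\circ t}$ for entrywise products and powers. PSD and PD stand for symmetric positive semidefinite and symmetric positive definite.

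Let $A=(a_{i+j})_{0\le i<m,\ 0\le j<n}$ be a Hankel matrix. For $k\le\min(m,n)$, a *block* of size $k$ is a submatrix on $k$ consecutive rows and $k$ consecutive columns. The blocks of size $k$ are exactly the symmetric matrices

$$
H_s=(a_{s+i+j})_{0\le i,j<k},\qquad 0\le s\le m+n-2k .
$$

**Theorem 1** (Fallat–Johnson–Sokal [3, 4]). *Let $A$ and $B$ be real $m\times n$ Hankel matrices, and let $r\ge1$.*

**(a)** *The following are equivalent:*

- *(i) $A$ is $\mathrm{TN}_r$ (resp. $\mathrm{TP}_r$);*
- *(ii) every block of size at most $r$ has nonnegative (resp. positive) determinant;*
- *(iii) every block of size at most $r$ is PSD (resp. PD).*

**(b)** *If $A$ and $B$ are $\mathrm{TN}_r$, so is $A+B$. If in addition one of them is $\mathrm{TP}_r$, so is $A+B$.*

**(c)** *If $A$ and $B$ are $\mathrm{TN}_r$ (resp. $\mathrm{TP}_r$), so is $A\circ B$.*

**(d)** *If $A$ is $\mathrm{TN}_r$ (resp. $\mathrm{TP}_r$), so is $A^{\circ t}$ for every real $t>0$ with $t\ge r-2$.*

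This contains Theorem 3.2, Corollary 3.3, and Theorems 4.5 and 5.11 of [3], which are stated there for square matrices. It extends to infinite Hankel matrices, since each minor lies in a finite corner.

### Previous work

The heart of the theorem is (a), which reduces the other parts to classical facts about PSD matrices. The published proof of (a) has four steps.

1. Invoke Fekete's theorem [5]: if all contiguous minors of a matrix are positive, then all its minors are positive.
2. Extend Fekete's theorem to order $r$.
3. Construct an auxiliary totally positive Hankel matrix $B$ from a moment sequence.
4. Induct on the size of the minors of $A+\varepsilon B$, letting $\varepsilon\to0$ at each stage.

The last two steps are there because Fekete's theorem is false with "nonnegative" in place of "positive". The original argument in [3] had a gap, which the induction of the corrigendum [4] repairs. This corrected proof is the simplest earlier one I know. See also Khare's book [9], and Grussler and Sepulchre [8] for Hankel operators. The corrigendum mentions a different, more complicated proof by Dyachenko.

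The work closest in technique is that of Grussler and Damm [7]. They use the monomial expansion of Schur polynomials and the Littlewood–Richardson coefficients to write each $k\times k$ Hankel minor as a nonnegative combination of maximal minors of a Hankel matrix with $k$ rows. Those minors are in general not contiguous, and they quote the contiguous-minor test as a known result.

### What is new

The contribution is identity (1) below and the resulting proof of (a), which uses none of the four steps above. The identity exhibits each minor as a finite sum of terms that are visibly nonnegative when the blocks are PSD, and visibly positive when they are PD. Singular blocks need no separate treatment. The identity also strengthens (b) to an inequality for every minor (Corollary 5).

The ingredients are classical, and the deduction of (b)–(d) from (a) follows [3]. Part (d) rests, as it does there, on a theorem of FitzGerald and Horn [6]. I include their short proof and claim no novelty for it.

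Apart from elementary algebra and calculus, we use two standard facts.

- **(F1)** A real symmetric matrix $M$ whose principal minors are all nonnegative is PSD. Indeed, $\det(\lambda\,\mathrm{Id}+M)>0$ for all $\lambda>0$.
- **(F2)** A Kronecker product of PSD (resp. PD) matrices is PSD (resp. PD), because eigenvalues multiply. The same then holds for $M\circ N$, which is a principal submatrix of $M\otimes N$. This is the Schur product theorem.

## 2. The identity

For a tuple $I=(i_1<\dots<i_k)$ of nonnegative integers, put

$$
V_I=\det\bigl(x_p^{\,i_q}\bigr)_{p,q=1}^k,\qquad
\Delta=V_{(0,\dots,k-1)}=\prod_{p<q}(x_q-x_p),\qquad
S_I=V_I/\Delta .
$$

The polynomial $V_I$ is nonzero and homogeneous, has degree $i_k$ in each variable, and vanishes when two variables coincide. Hence $S_I$ is a nonzero homogeneous polynomial of degree $i_k-k+1$ in each variable.

The $S_I$ are the Schur polynomials, and the next lemma is a textbook fact about them [10, §I.5]. We include the usual proof by the branching rule.

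**Lemma 2.** *The coefficients of $S_I$ are nonnegative.*

*Proof.* This is clear for $k=1$. Let $k>1$ and $y=(x_2,\dots,x_k)$. By homogeneity, setting $x_1=1$ merges no monomials, so it suffices to consider $S_I(1,y)$.

In $V_I(1,y)$, subtract from each column the preceding one, working from right to left. Expanding along the first row gives

$$
V_I(1,y)=\det\bigl(x_p^{\,i_{q+1}}-x_p^{\,i_q}\bigr)_{2\le p\le k,\ 1\le q<k}
=\prod_{p=2}^k(x_p-1)\,\sum_U V_U(y),
$$

where $U=(u_1<\dots<u_{k-1})$ runs over the integer tuples with $i_q\le u_q<i_{q+1}$. The second equality uses the finite geometric series and linearity in each column.

Dividing by $\Delta(1,y)=\Delta(y)\prod_{p\ge2}(x_p-1)$ gives $S_I(1,y)=\sum_U S_U(y)$. Induction on $k$ finishes the proof. ∎

Now let $A_{IJ}$ be the $k\times k$ submatrix of the Hankel matrix $A$ with rows $I$ and columns $J$. In multi-index notation, write

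$$
S_IS_J=\sum_\alpha c_\alpha x^\alpha,\qquad
\Delta=\sum_{\beta\in\{0,\dots,k-1\}^k}v_\beta\, x^\beta .
$$

The vector $v=(v_\beta)\in(\mathbb R^k)^{\otimes k}$ is nonzero. The $c_\alpha$ are not all zero, and they are nonnegative by Lemma 2. If $c_\alpha\ne0$, then for each $p$,

$$
0\le\alpha_p\le(i_k-k+1)+(j_k-k+1)\le m+n-2k,
$$

so $H_{\alpha_p}$ is one of the blocks of $A$ of size $k$.

**Proposition 3.** *For every real Hankel matrix $A$,*

$$
k!\,\det A_{IJ}=\sum_{\alpha:\ c_\alpha>0} c_\alpha\; v^{\mathsf T}\bigl(H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_k}\bigr)v. \tag{1}
$$

*Proof.* On polynomials of degree at most $m+n-2$ in each variable, define a linear functional by $L(x^\alpha)=a_{\alpha_1}\cdots a_{\alpha_k}$. Apply $L$ to both sides of

$$
V_IV_J=\sum_\alpha c_\alpha\,x^\alpha\Delta^2 .
$$

On the left, expanding the two determinants gives

$$
L(V_IV_J)=\sum_{\sigma,\tau\in\mathfrak S_k}\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)\prod_{p=1}^k a_{i_{\sigma(p)}+j_{\tau(p)}}=k!\,\det A_{IJ}.
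$$

On the right,

$$
L(x^\alpha\Delta^2)=\sum_{\beta,\gamma}v_\beta v_\gamma\prod_{p=1}^k a_{\alpha_p+\beta_p+\gamma_p}
=v^{\mathsf T}\bigl(H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_k}\bigr)v. \qquad ∎
$$

For example, take $I=(0,1)$ and $J=(0,2)$. Then $S_IS_J=x_1+x_2$ and $v=(0,1,-1,0)^{\mathsf T}$, and (1) reads

$$
2(a_0a_3-a_1a_2)=v^{\mathsf T}(H_1\otimes H_0+H_0\otimes H_1)\,v .
$$

## 3. Proof of Theorem 1

### Part (a)

**(iii) ⇒ (i).** By (F2), for $k\le r$ every term of the nonempty sum (1) is nonnegative (resp. positive).

**(i) ⇒ (ii).** This is immediate.

**(ii) ⇒ (iii).** Let $k\le r$, and assume inductively that all blocks of size less than $k$ are PSD. For $k=1$ this is vacuous. By the implication (iii) ⇒ (i), all minors of $A$ of size less than $k$ are nonnegative. So a block of size $k$ has nonnegative proper principal minors, and its determinant is nonnegative by (ii). It is PSD by (F1). If its determinant is positive, it is PD. ∎

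### Parts (b), (c) and (d)

Each of the three operations acts on every block separately. By (a), it suffices to check that the resulting blocks of size $k\le r$ are PSD (resp. PD).

For (b), a sum of two PSD matrices is PSD, and it is PD if one summand is PD. For (c), use (F2). For (d), use the following lemma.

**Lemma 4** (FitzGerald–Horn [6]; strict case as in [3]). *Let $M$ be a $k\times k$ PSD (resp. PD) matrix with nonnegative entries. If $t>0$ and $t\ge k-2$, then $M^{\circ t}$ is PSD (resp. PD).*

*Proof.* We prove the PSD statement by induction on $k$. For $k\le2$ it follows from (F1), because $x\mapsto x^t$ is increasing and multiplicative on $[0,\infty)$. Let $k\ge3$, so that $t\ge1$. The case $t=1$ is trivial, so assume $t>1$.

Let $z$ be the last column of $M$ divided by $\sqrt{M_{kk}}$. If $M_{kk}=0$, that column vanishes and we take $z=0$. The matrix $C=M-zz^{\mathsf T}$ is PSD by the Cauchy–Schwarz inequality for $M$, and its last row and column are zero. For $0\le u\le1$, the matrix $M_u=(1-u)zz^{\mathsf T}+uM$ is PSD with nonnegative entries. Integrating the derivative of $M_u^{\circ t}$ entrywise gives

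$$
M^{\circ t}=z^{\circ t}(z^{\circ t})^{\mathsf T}+t\int_0^1 C\circ M_u^{\circ(t-1)}\,du .
$$

The integrand vanishes outside its leading $(k-1)\times(k-1)$ submatrix. That submatrix is PSD by the induction hypothesis and (F2). Hence $M^{\circ t}$ is PSD.

If $M$ is PD, let $\lambda>0$ be its least eigenvalue. Then $M-\lambda\,\mathrm{Id}$ is PSD with nonnegative entries. So $M^{\circ t}$ is the sum of the PSD matrix $(M-\lambda\,\mathrm{Id})^{\circ t}$ and a diagonal matrix with positive diagonal, and is therefore PD. ∎

This completes the proof of Theorem 1.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### A stronger form of (b)

**Corollary 5.** *Let $A_1,\dots,A_d$ be $\mathrm{TN}_r$ Hankel matrices of the same size. Every minor of $y_1A_1+\dots+y_dA_d$ of size at most $r$ is a polynomial in $y_1,\dots,y_d$ with nonnegative coefficients. In particular, for $1\le|I|=|J|\le r$,*

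$$
\det(A_1+A_2)_{IJ}\ \ge\ \det(A_1)_{IJ}+\det(A_2)_{IJ}.
$$

*Proof.* Apply (1) to $\sum_\ell y_\ell A_\ell$ and expand the Kronecker products multilinearly. Each coefficient is a nonnegative combination of numbers $v^{\mathsf T}(M_1\otimes\dots\otimes M_k)v$, where each $M_p$ is a block of some $A_\ell$. These numbers are nonnegative by (a) and (F2). For the inequality, take $d=2$, keep only the terms in $y_1^k$ and $y_2^k$, and set $y_1=y_2=1$. ∎

### Sharpness of the exponent

For completeness we recall the example from [3, 6]. Let $m,n\ge r$, let $t\in(0,r-2)$ be a non-integer, and put $k=\lfloor t\rfloor+3\le r$. Take $a_s=1+\varepsilon2^s$ with $\varepsilon>0$. Each block is a sum of two rank-one PSD matrices, so $A$ is totally nonnegative by (a).

By invertibility of the Vandermonde matrix, there is $w=(w_0,\dots,w_{k-1})$ such that $\sum_i w_i2^{i\ell}$ equals $0$ for $0\le\ell\le k-2$ and equals $1$ for $\ell=k-1$. The binomial series gives

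$$
w^{\mathsf T}H_0^{\circ t}w=\binom{t}{k-1}\varepsilon^{k-1}+O(\varepsilon^k).
$$

This is negative for small $\varepsilon$, because exactly one factor of $t(t-1)\cdots(t-k+2)$ is negative. By (a), $A^{\circ t}$ is not $\mathrm{TN}_r$.

For a totally positive example, add a sufficiently small positive multiple of the Hilbert matrix $\bigl(\int_0^1x^{i+j}\,dx\bigr)$, whose blocks are PD Gram matrices.

### Where the identity comes from

The formula $L(V_IV_J)=k!\det A_{IJ}$ is the formal version of the Heine–Andréief identity [1]. When $(a_s)$ is the moment sequence of a positive measure on $[0,\infty)$, the functional $L$ is an integral, and the pointwise inequality $V_IV_J\ge0$ gives total nonnegativity. This is the classical Vandermonde argument of Gantmacher and Krein (see [3, §2.3]).

A $\mathrm{TN}_r$ Hankel matrix need not come from a measure. However, $V_IV_J$ is a nonnegative combination of the polynomials $x^\alpha\Delta^2$, and $\Delta$ has degree only $k-1$ in each variable. That is why positivity of the $k\times k$ blocks is enough.

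The numbers $v^{\mathsf T}(M_1\otimes\dots\otimes M_k)v/k!$ are mixed discriminants, whose nonnegativity on PSD matrices is classical [2]. In that language, (1) says that every minor of a Hankel matrix is a positive combination of mixed discriminants of its blocks.
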